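# Tracking a first-passage time through noise: a short proof by reflecting the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnashev and Tchamkerten proved asymptotically matching bounds on the mean absolute error in estimating the first-passage time of a Gaussian random walk, or a Wiener process, from noisy observations. We derive both bounds from one consequence of Wald's identity. Applied to the signal and its filtered estimate, it gives the upper bound. Applied to the signal and its mirror image about that estimate, it gives the lower bound. The proof also strengthens the theorem: the remainder, previously of order at least $\ell^{1/4}$ at level $\ell$, becomes independent of $\ell$.

## 1. The problem and the known results

Let $B,N$ be independent standard Wiener processes, let $s,\varepsilon,\ell>0$, and put
$$X_t=st+B_t,\qquad Y_t=X_t+\varepsilon N_t,\qquad \hat X_t=st+\frac{Y_t-st}{1+\varepsilon^2}.$$
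Let $\tau$ and $\eta$ be the first times at which $X$ and $\hat X$, respectively, are at least $\ell$. Then $\eta$ is a stopping time of the observed process $Y$. Define
$$U=\mathbb E|\eta-\tau|,\qquad R=\inf_\zeta\mathbb E|\zeta-\tau|,$$
where $\zeta$ ranges over all measurable functions of the whole path $Y$. The optimal risk over stopping times lies between $R$ and $U$.

Restricting all processes to integer times gives the Gaussian random walk model. We denote its quantities by $\tau_d,\eta_d,U_d,R_d$. Throughout, $Q$ is the standard normal tail function, and
$$a=\frac{\varepsilon}{\sqrt{1+\varepsilon^2}},\qquad b=\frac1{\sqrt{1+\varepsilon^2}},\qquad \kappa=\sqrt{\frac2\pi},\qquad m=\frac\ell s,$$
$$M=\frac{\kappa a\sqrt m}{s}=\sqrt{\frac{2\ell\varepsilon^2}{\pi s^3(1+\varepsilon^2)}}.$$

Burnashev and Tchamkerten [1, Theorems 2.1 and 2.2] proved that
$$U_d\le M+\frac{2a}{s}\left[3\Big(\frac{\ell}{2\pi s^3}\Big)^{1/4}+3\sqrt{\frac3s}+\sqrt{3s}+6\right]+\frac{4(1+b)}s+4\tag{A}$$
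and that, for integers $1\le n<m$,
$$R_d\ge\frac{\kappa a\sqrt n}{s}-\Big(\frac{2n}{\pi^3s^6}\Big)^{1/4}-\Delta_n-2-\frac6s,\tag{B}$$
where
$$\Delta_n=\frac{\kappa\sqrt{m-n}}s+\Big(2n^{3/2}+\frac ns+m\sqrt n\Big)\,Q\Big(\frac{\ell-sn}{\sqrt n}\Big)^{1/2}.$$
Their main conclusion [1, Theorem 2.3] is that $R_d\sim U_d\sim M$ as $\ell\to\infty$ with $s,\varepsilon$ fixed. They state it more generally for varying parameters such that, for a fixed $q\in(1/2,1)$,
$$sm^{q-1/2}\to\infty,\qquad a^2m^{1-q}\to\infty,\qquad a^4s\ell\to\infty.\tag{C}$$
Theorems 2.4–2.6 of [1] are the Wiener analogues.

The same authors extended the asymptotics to higher moments [2] and other losses [3], which we do not consider. The proofs in [1] and [2] compare the processes with their values at a deterministic time near $m$, and then estimate early and late crossings separately. They need concentration estimates for the passage time, and [1] also uses Mogulskii's overshoot inequality.

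## 2. What is new

**Theorem.** Let $c=a^2/4+ab/\pi$. For all $s,\varepsilon,\ell>0$,
$$M-\frac{c}{s^2}\le R\le U\le M,\qquad U-R\le\frac{a^2}{4s^2},\tag{1}$$
and
$$R-1-\frac\kappa s\le R_d\le U_d\le U+2+\frac{\kappa(1+b)}s.\tag{2}$$

For fixed $s$ and $\varepsilon$, all four risks are therefore $M+O(1)$. In particular, an estimator that sees the entire future of $Y$ improves on the threshold rule by at most a constant, at every level $\ell$.

The proof uses Wald's identity, optional sampling and the strong Markov property. It has no cutoff time to tune, needs no limit theorem, and quotes no overshoot inequality.

Section 4 deduces (A), (B), the asymptotics and their Wiener analogues, as well as the zero-drift theorem of [1]. Two statements of [1] are false as printed and need small corrections, as the Appendix shows:

- For random walks, the conclusion $R_d\sim M$ needs the additional hypothesis $M\to\infty$. This is automatic under (C) if $s$ stays bounded.
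- The $s^7$ in Theorem 2.5 of [1] should be $s^6$, as in (B).

**Credit.** The rule $\eta$, and the use of Wald's identity to turn a distance into a time, come from [1]. Step 2 below combines the classical two-point method for lower bounds with a mirror coupling. A different two-point argument appears in [1] for zero drift. Step 5 is Wald's classical method of bounding an overshoot by conditioning on the last step [4].

## 3. Proof of the theorem

Put $Z=X-\hat X$. Then
$$\hat X_t=st+b\,(bB_t+aN_t),\qquad Z_t=a\,(aB_t-bN_t).$$
Since $a^2+b^2=1$, the two processes in parentheses are independent standard Wiener processes. The paths $Y$ and $\hat X$ determine each other, so **$Z$ is independent of $Y$**.

### The identity

Stopping times in this section refer to the filtration $(\mathcal F_t)$ of $(B,N)$. Let $A$ be any of
$$\hat X,\qquad X=\hat X+Z,\qquad X'=\hat X-Z.$$
Each is a Brownian motion with drift $s$. Let $T_A$ be its first-passage time to $\ell$.

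Wald's identity says that $\mathbb EA_\sigma=s\,\mathbb E\sigma$ for every integrable stopping time $\sigma$. It gives $s\,\mathbb E(T_A\wedge t)\le\ell$ for all $t$, so $T_A$ is integrable. Hence, for every stopping time $\sigma\le T_A$,
$$\mathbb ET_A=m,\qquad s\,\mathbb E(T_A-\sigma)=\mathbb E(\ell-A_\sigma).\tag{3}$$

Now take two of these processes, $A$ and $A'$, and let $\sigma=T_A\wedge T_{A'}$. At time $\sigma$, one of them equals $\ell$ and the other is at most $\ell$. Adding their two instances of (3) gives
$$\boxed{\,s\,\mathbb E|T_A-T_{A'}|=\mathbb E|A_\sigma-A'_\sigma|.\,}\tag{4}$$

### Step 1. The upper bound

Apply (4) to $X$ and $\hat X$. The martingale $Z_{t\wedge\eta}$ has second moment at most $a^2m$, so optional sampling applies. Since $Z$ is independent of $\eta$,
$$sU=\mathbb E|Z_{\tau\wedge\eta}|\le\mathbb E|Z_\eta|=\kappa a\,\mathbb E\sqrt\eta\le\kappa a\sqrt m=sM.\tag{5}$$

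### Step 2. The lower bound

Let $\tau'=T_{X'}$ and $\rho=\tau\wedge\tau'$. The pairs $(Y,Z)$ and $(Y,-Z)$ have the same law, and hence so do $(Y,\tau)$ and $(Y,\tau')$. For any estimator $\zeta$, the triangle inequality and (4) give
$$2\,\mathbb E|\zeta-\tau|=\mathbb E|\zeta-\tau|+\mathbb E|\zeta-\tau'|\ge\mathbb E|\tau-\tau'|=\frac2s\,\mathbb E|Z_\rho|.$$
Together with (5), this yields
$$\mathbb E|Z_\rho|\le sR\le sU\le\mathbb E|Z_\eta|.\tag{6}$$

### Step 3. The two ends of (6) are close

The time $\rho$ is the first passage of $\max(X,X')=\hat X+|Z|$ to $\ell$. So $\rho\le\eta$, and at time $\rho$ the process $\hat X$ has exactly $z=|Z_\rho|$ left to climb.

Condition on $\mathcal F_\rho$. By the strong Markov property and (3) at level $z$, the time $\eta-\rho$ has mean $z/s$ and is independent of the future increments of $Z$. Thus $D=Z_\eta-Z_\rho$ is conditionally symmetric, with second moment $a^2z/s$.

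If $z=0$, then $D=0$. If $z>0$, then
$$\frac{|Z_\rho+D|+|Z_\rho-D|}{2}=\max(z,|D|)\le z+\frac{D^2}{4z}.$$
In either case $\mathbb E\big[\,|Z_\eta|\bigm|\mathcal F_\rho\big]\le z+a^2/(4s)$. Therefore
$$\mathbb E|Z_\eta|\le\mathbb E|Z_\rho|+\frac{a^2}{4s}.\tag{7}$$

### Step 4. The right end of (6) is close to $sM$

By (3),
$$m-\mathbb E(\eta\wedge m)=\frac{\mathbb E(\ell-\hat X_{\eta\wedge m})}{s}\le\frac{\mathbb E(\ell-\hat X_m)_+}{s}=\frac{\kappa b\sqrt m}{2s}.$$
Since $\sqrt\eta\ge(\eta\wedge m)/\sqrt m$, it follows that
$$\mathbb E|Z_\eta|=\kappa a\,\mathbb E\sqrt\eta\ge\kappa a\Big(\sqrt m-\frac{\kappa b}{2s}\Big)=sM-\frac{ab}{\pi s}.\tag{8}$$
Inequalities (5)–(8) prove (1).

### Step 5. Integer times

For a standard normal $G$ and any real $u$,
$$\mathbb E[G\mid G\ge u]\le u_++\kappa.\tag{9}$$
For $u\le0$, the left side is at most $\mathbb E[G\mid G\ge0]=\kappa$. For $u>0$, the conditional density of $G-u$ is proportional to $e^{-uy}e^{-y^2/2}$ on $y\ge0$. This is the half-normal density with a decreasing weight, so its mean is at most $\kappa$.

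Let $A$ be $X$ or $\hat X$, with $v=1$ or $v=b$ respectively. Let $K\ge T_A$ be the first integer with $A_K\ge\ell$. It is integrable, because $\mathbb P(K>k)\le\mathbb P(A_k<\ell)$ is summable.

Given $K=k$ and $A_0,\dots,A_{k-1}$, the overshoot $A_K-\ell$ has the law of $v(G-u)$ conditioned on $G\ge u$, where
$$u=\frac{\ell-A_{k-1}-s}{v}>-\frac sv.$$
By (9), its mean is at most $s+\kappa v$. Wald's identity now gives
$$\mathbb E|K-T_A|=\frac{\mathbb E(A_K-\ell)}s\le1+\frac{\kappa v}s.$$
Thus $\mathbb E|\tau_d-\tau|\le1+\kappa/s$ and $\mathbb E|\eta_d-\eta|\le1+\kappa b/s$. Every function of the sampled observations is a function of $Y$, so the triangle inequality proves (2). ∎

## 4. Recovering the statements of [1]

**Upper bounds.** The theorem gives $U\le M$ and $U_d\le M+2+\kappa(1+b)/s$. These improve Theorem 2.4 of [1] and (A) term by term.

**Lower bounds.** By Cauchy–Schwarz,
$$\pi ac=\tfrac\pi4a^3+a^2b\le\tfrac45a^3+\tfrac35\sqrt3\,a^2b\le\sqrt{a^6+3a^4b^2}\le(a^2+b^2)^{3/2}=1.$$
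For real $0<n\le m$, put $x=\kappa a\sqrt n/s\le M$ and $y=c/s^2$. By (1) and $R\ge0$,
$$R\ge x-\min(x,y)\ge x-\sqrt{xy}\ge\frac{\kappa a\sqrt n}s-\Big(\frac{2n}{\pi^3s^6}\Big)^{1/4}.$$
This gives Theorem 2.5 of [1], with $s^6$, and by (2) it gives (B). The term $\Delta_n$ is unnecessary in both.

**Asymptotics.** Since $c\le\kappa a$, (1) gives
$$1-\frac1{\sqrt{s\ell}}\le\frac RM\le\frac UM\le1.$$
So $R\sim U\sim M$ whenever $s\ell\to\infty$, uniformly in $\varepsilon$. This single condition is weaker than (C).

Since $sM=\kappa a\sqrt m$, (2) then gives $R_d\sim U_d\sim M$ whenever
$$s\ell\to\infty,\qquad a^2m\to\infty,\qquad M\to\infty.$$
The first two conditions follow from (C). The third follows from the second if $s$ is bounded. In particular, all three hold when $\ell\to\infty$ with $s,\varepsilon$ fixed.

**Zero drift.** The same reflection proves Theorem 2.7 of [1], in both time settings at once. Let $s=0$, let $f\ge0$ be nondecreasing, and let $\tau_h$ be the passage time of $X$ to a level $h>0$. The claim is that if $\mathbb Ef(\tau_h/2)=\infty$, then $\mathbb Ef(|\zeta-\tau|)=\infty$ for every estimator $\zeta$.

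Consider the event
$$H=\{\tau'>1,\ X'_1\le\ell-h,\ X_1\ge\ell\}.$$
Its first two conditions hold together with positive probability, by the reflection principle. Given the path $X'$, the variable $X_1$ is Gaussian with variance $4a^2b^2>0$. So $\mathbb P(H)>0$.

On $H$, the difference $\tau'-\tau$ is at least the passage time of $X'_{1+t}-X'_1$ to $h$. That time is a copy of $\tau_h$ independent of $H$. Any $\zeta$ is at distance at least $|\tau'-\tau|/2$ from one of $\tau,\tau'$, so the symmetry of Step 2 gives
$$2\,\mathbb Ef(|\zeta-\tau|)\ge\mathbb Ef(|\tau'-\tau|/2)\ge\mathbb P(H)\,\mathbb Ef(\tau_h/2).$$
This proves the claim. Its hypothesis holds for $f(x)=x^p$ with $p\ge1/2$, because $\mathbb P(\tau_h>t)\ge\mathbb P(|B_t|<h)\sim\kappa h/\sqrt t$.

## Appendix. The two corrections

Nothing above depends on this appendix.

### The exponent in Theorem 2.5 of [1]

As printed, that theorem says
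$$R\ge\frac{\kappa a\sqrt n}s-\Big(\frac{2n}{\pi^3s^7}\Big)^{1/4}-\Delta_n\qquad(0<n<m).$$
Fix $\varepsilon$, and take $\ell=1/s$ and $n=\theta/s^2$ with $0<\theta<1$. By Brownian scaling, $s^2R$ does not depend on $s$. Multiply the inequality by $s^2$, let $s\to\infty$, and then let $\theta\to1$. The result is $s^2R\ge\kappa a=s^2M$. This is impossible, because $\eta$ is not constant and so Jensen's inequality in (5) is strict.

### The hypothesis $M\to\infty$ in Theorem 2.3 of [1]

The derivation in [1] also needs this hypothesis, to absorb the constants $4$ and $2$ in (A) and (B). To see that it cannot simply be omitted, take $\varepsilon=1$ and $s=m=k+\frac12$, with integers $k\to\infty$. Then (C) holds and $M$ is of order $m^{-1/2}$.

Use the constant estimator $k+1$. The reflection principle and Markov's inequality give
$$\begin{aligned}R_d&\le\sum_{1\le j\le k}\mathbb P(\tau_d\le j)+\sum_{j>k}\mathbb P(\tau_d>j)\\&\le\sum_{j\ge1}\mathbb P\big(|B_j|\ge s|j-m|\big)\le\sum_{j\ge1}\frac{3j^2}{s^4(j-m)^4}=O(m^{-2}).\end{aligned}$$
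Hence $R_d/M\to0$.

The other assertion of that theorem, $R_d\sim U_d$, does hold under (C) alone. By Section 4 and passage to subsequences, it suffices to prove it when $M$ is bounded. In that case (C) gives $m\to\infty$ and $as=\kappa a^2\sqrt m/M\to\infty$. So $s\to\infty$, and eventually $a\ge1/s$. Put
$$p_j=\mathbb P\big(\mathbf 1\{X_j\ge\ell\}\ne\mathbf 1\{\hat X_j\ge\ell\}\big),\qquad I=\sum_{j\ge1}p_j,\qquad \delta=\sum_{j\ge1}Q(s\sqrt j)=O(e^{-s^2/2}).$$

By the strong Markov property, the expected number of $j$ with $\mathbf 1\{\tau_d\le j\}\ne\mathbf 1\{X_j\ge\ell\}$ is at most $\delta$. The same holds for $\eta_d$ and $\hat X$. Given $Y$, the variable $X_j$ is Gaussian with mean $\hat X_j$, so every guess of $\mathbf 1\{X_j\ge\ell\}$ based on $Y$ errs with probability at least $p_j$. The formula $|x-y|=\int|\mathbf 1\{x\le t\}-\mathbf 1\{y\le t\}|\,dt$ therefore gives
$$I-\delta\le R_d\le U_d\le I+2\delta.$$

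Take $j=\lfloor m\rfloor$ and $u=(\ell-sj)/\sqrt j$, so that $0\le u=o(s)$. If $B_j/\sqrt j\in[u,u+a]$ and $N_j/\sqrt j<-1$, then $\hat X_j<\ell\le X_j$. Hence
$$I\ge p_j\ge\frac{a\,Q(1)}{\sqrt{2\pi}}\,e^{-(u+1)^2/2}=e^{-o(s^2)}.$$
Thus $\delta=o(I)$, and $R_d\sim U_d$. ∎
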